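\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm, a4wide}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[Sharp uniform stability for Monge--Amp\`ere equations]
{A maximum principle and sharp uniform stability for Monge--Amp\`ere equations in Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
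We determine the optimal H\"older exponent, in the uniform norm, of the Brenier potential as a function of the target measure. The source is the uniform measure on a convex body in $\R^n$ $(n\geq2)$, and the targets are arbitrary probability measures on a fixed ball. For the Wasserstein distance $W_p$, $1\leq p<\infty$, the exponent is $p/(n+p-1)$, and it cannot be increased for any $n$, any $p$, or any body.
The main tool is a new maximum principle for the Monge--Amp\`ere equation. It bounds the $n$-th power of the uniform distance between two convex functions with equal boundary values by the Kantorovich--Rubinstein distance between their Monge--Amp\`ere measures. The constant depends only on the dimension and the diameter of the domain. No ordering, regularity, or bound on the masses is assumed.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec:intro}

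This paper determines how far a convex solution of the Monge--Amp\`ere equation can move in the uniform norm when its right-hand side is displaced slightly in a Wasserstein distance.

Let $Y\subset\R^n$ $(n\geq2)$ be a convex body, and let $\rho$ be the uniform probability measure on $Y$. By Brenier's theorem \cite{Brenier}, every compactly supported probability measure $\nu$ has the form
\begin{equation}\label{eq:brenier}
\nu=(D\phi)_\#\rho
\end{equation}
for a Lipschitz convex function $\phi$ on $Y$, unique up to an additive constant. We call $\phi$ the Brenier potential of $\nu$. Its Legendre transform $u$ is an Aleksandrov solution of the second boundary value problem
\[
\det D^2u=|Y|\,\nu\quad\text{in }\R^n,\qquad \p u(\R^n)\subset Y.
\]
We estimate the difference of two solutions in terms of the distance between their data, for this problem and for the Dirichlet problem.

\subsection{History and related work}\label{sec:history}
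Let $\phi_0,\phi_1$ be the Brenier potentials of two measures $\nu_0,\nu_1$ supported in a fixed ball. Berman \cite{Berman} proved H\"older stability with no regularity assumption on the targets. Delalande and M\'erigot \cite{DM} obtained
\begin{equation}\label{eq:DM}
\inf_{c\in\R}\|\phi_0-\phi_1-c\|_{L^2(\rho)}\leq C\,W_1(\nu_0,\nu_1)^{1/2},
\end{equation}
and Letrouit and M\'erigot \cite{LMer} extended this theory to more general sources. For the distance $W_2$, the $L^2$ theory has recently been made sharp. The maps $D\phi$ are stable with optimal exponent $1/3$ \cite{OpenAI}, and the potentials are linearly stable; see Letrouit--Manole \cite{LMan} and Ruan \cite{Ruan}.

Since the potentials are Lipschitz, these results give uniform bounds by interpolation, with exponent $1/(n+2)$ for $W_1$ and $2/(n+2)$ for $W_2$.
{\it To our knowledge, the optimal exponent in the uniform norm was not known for any $W_p$.}
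Theorem~\ref{thm:uniform} finds it for all finite $p$.

\medskip
For the Dirichlet problem on a bounded convex domain $\Omega$, the basic uniform estimates are Aleksandrov's maximum principle and Jerison's weighted form of it \cite{Jerison}. Le \cite[Theorem 1.4]{Le_Var} proved a version for two functions: if $u$ and $v$ are convex, vanish on $\p\Omega$, and have ordered Monge--Amp\`ere measures $\mu_u\geq\mu_v$, then
\begin{equation}\label{eq:Le}
\|u-v\|_{L^\infty(\Omega)}^n\leq C(n)\diam(\Omega)^{n-1}\int_\Omega\dist(\cdot,\p\Omega)\,d(\mu_u-\mu_v).
\end{equation}
See also B\l ocki \cite{Blocki} for the underlying integral estimates. For unordered measures, the comparison principle leads to bounds in terms of $|\mu_u-\mu_v|$. These do not become small when mass is moved a short distance, as happens when a density is replaced by atoms.
{\it We ask whether \eqref{eq:Le} survives for unordered measures when cancellation between them is taken into account.}
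Theorem~\ref{thm:max} shows that it does.

\medskip
There is a parallel question for the Minkowski problem in $\R^{n+1}$. Hug and Schneider \cite{HS} proved stability with exponent $1/(n+1)$ in the Prokhorov distance. B\"or\"oczky, Machado, and Ramos \cite{BMR} have announced the exponent $1/n$ in a distance dual to support functions. This is the closest statement to our case $p=1$ that we know. It concerns a different problem and is not used below.

\subsection{Standard notions}
The Monge--Amp\`ere measure of a convex function $u$ is $\mu_u(E):=|\p u(E)|$, where $\p u$ is the subdifferential. For Radon measures $\mu,\mu'$ on $\Omega$, we put
\[
\|\mu-\mu'\|_{KR}:=\sup\Big\{\int_\Omega\psi\,d(\mu-\mu'):\ \psi\in C_c(\Omega)\text{ is $1$-Lipschitz}\Big\}.
\]
For probability measures $\nu_0,\nu_1$, the distance $W_p(\nu_0,\nu_1)$ is the least value of $\|x-x'\|_{L^p(\gamma)}$ over all couplings $\gamma$ of $\nu_0$ and $\nu_1$. We write $\osc_Yf:=\max_Yf-\min_Yf$ and $f^+:=\max\{f,0\}$, and $B_r$ is the open ball of radius $r$ about the origin. Points of $\R^n$ are split as $x=(x_1,x')$. The dependence of constants is shown in parentheses.

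\subsection{Main results}
We begin with the maximum principle.

\begin{thm}[Maximum principle in the Kantorovich--Rubinstein norm]\label{thm:max}
Let $\Omega\subset\R^n$ $(n\geq2)$ be a bounded convex domain, and let $u,v\in C(\overline\Omega)$ be convex. Suppose that $u\geq v$ on $\p\Omega$ and $h:=\max_{\overline\Omega}(v-u)>0$. Then there is a $1$-Lipschitz function $\psi:\R^n\to[0,\infty)$, vanishing outside the compact set $\{v-u\geq h/4\}$, such that
\begin{equation}\label{eq:max}
h^n\leq C(n)\diam(\Omega)^{n-1}\int_\Omega\psi\,d(\mu_u-\mu_v).
\end{equation}
Consequently, any two convex functions $u,v\in C(\overline\Omega)$ satisfy
\begin{equation}\label{eq:KR}
\|u-v\|_{L^\infty(\Omega)}\leq\|u-v\|_{L^\infty(\p\Omega)}+C(n)\diam(\Omega)^{1-\frac1n}\|\mu_u-\mu_v\|_{KR}^{1/n}.
\end{equation}
\end{thm}

\begin{rem}
Since $0\leq\psi\leq\dist(\cdot,\p\Omega)$, Theorem~\ref{thm:max} contains \eqref{eq:Le}. The exponent $1/n$ is forced by the scaling $(u,v)\mapsto(tu,tv)$. The functions need not be Lipschitz, and their measures may be singular and have infinite mass.
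\end{rem}

Section~\ref{sec:max} contains the proof of Theorem~\ref{thm:max}.

\medskip
Our main application is to Brenier potentials.

\begin{thm}[Sharp uniform stability of Brenier potentials]\label{thm:uniform}
Let $Y\subset\R^n$ $(n\geq2)$ be a convex body, let $R>0$, and let $1\leq p<\infty$.
\begin{itemize}
\item[(i)] If $\nu_0,\nu_1$ are probability measures on $\overline{B_R}$ with Brenier potentials $\phi_0,\phi_1$, then
\[
\osc_Y(\phi_0-\phi_1)\leq C(n)\,p\,\diam(Y)\,R^{\frac{n-1}{n+p-1}}\,W_p(\nu_0,\nu_1)^{\frac{p}{n+p-1}}.
\]
\item[(ii)] There are pairs of distinct probability measures on $\overline{B_R}$, with $W_p(\nu_0,\nu_1)$ arbitrarily small, such that
\[
\osc_Y(\phi_0-\phi_1)\geq c(n,p,Y,R)\,W_p(\nu_0,\nu_1)^{\frac{p}{n+p-1}},\qquad c(n,p,Y,R)>0.
\]
\end{itemize}
\end{thm}

Thus the optimal exponent is $1/n$ for $W_1$ and $2/(n+1)$ for $W_2$. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}.

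\medskip
The case $p>1$ also uses the following integral estimate.

\begin{thm}[Linear stability in $L^p$]\label{thm:Lp}
Let $Y,\nu_0,\nu_1,\phi_0,\phi_1$ be as in Theorem~\ref{thm:uniform}(i), and let $2\leq p<\infty$. Then, with an absolute constant $C$,
\[
\inf_{c\in\R}\|\phi_0-\phi_1-c\|_{L^p(\rho)}\leq C\,p\,\diam(Y)\,W_p(\nu_0,\nu_1).
\]
\end{thm}

For $p=2$, this is the linear stability recalled in Section~\ref{sec:history}, and we claim no novelty in that case. Section~\ref{sec:Lp} gives a complete proof for all $p\geq2$.

\medskip
Together, the last two theorems cover the intermediate norms and the distance $W_\infty$.

\begin{cor}[Intermediate norms and the distance $W_\infty$]\label{cor:other}
Let $Y,\nu_0,\nu_1,\phi_0,\phi_1$ be as in Theorem~\ref{thm:uniform}(i).
\begin{itemize}
\item[(i)] If $2\leq p\leq q<\infty$, then
\[
\inf_{c\in\R}\|\phi_0-\phi_1-c\|_{L^q(\rho)}\leq C(n,p,Y,R)\,W_p(\nu_0,\nu_1)^{\frac{p(n+q-1)}{q(n+p-1)}},
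\]
and the exponent is optimal for every $Y$.
\item[(ii)] If $W:=W_\infty(\nu_0,\nu_1)>0$, then
\[
\osc_Y(\phi_0-\phi_1)\leq C(n)\diam(Y)\,W\Big(1+\log\frac{2R}{W}\Big).
\]
\end{itemize}
\end{cor}

\begin{rems}
We add two comments on the scope of these results.
\begin{itemize}
\item Part (ii) applies when an arbitrary target is replaced by atoms on a grid. The potentials then converge uniformly at a rate that is linear in the mesh size, up to a logarithm. We do not know whether the logarithm is needed.
\item The proof of Theorem~\ref{thm:uniform} uses the translation invariance of Lebesgue measure. We do not treat sources with nonconstant density.
\end{itemize}
\end{rems}

\subsection{Ingredients of the proofs}
Put $w:=v-u$. The obvious choice for $\psi$ in Theorem~\ref{thm:max} is a truncation of $w$, but the slope of $w$ may be far larger than $h/\diam(\Omega)$. We therefore treat each dyadic slope $L$ separately. We add to $w$ a convex function that makes it nonpositive wherever its slope is at least $2L$, and we test with the positive part. Integration by parts with mixed discriminants, as in \cite{Blocki,Le_Var}, bounds the result from below by a multiple of $L$ times the increment of an averaged maximum of $w$. After division by $L$, these increments telescope, while the gradients of the test functions form a geometric series. This construction is the main new step of the paper.

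\medskip
Theorem~\ref{thm:Lp} is proved by differentiating the entropic regularization of a semi-discrete problem. The $L^2$ bound comes from the Pr\'ekopa--Leindler inequality, whose use in this setting goes back to \cite{DM,Delalande}. To leave $L^2$, we replace the Calder\'on--Zygmund decomposition by an obstacle problem. We know this device from the work of Ouyang, Spector, and Stockdale on Riesz transforms \cite{OSS}.

\medskip
For Theorem~\ref{thm:uniform}, we reduce the second boundary value problem to a Dirichlet problem in a ball. We shrink one solution and restore its lost mass with an auxiliary potential and the mixed Monge--Amp\`ere inequality, following Ko\l odziej \cite{Kolodziej}. Theorem~\ref{thm:max} then settles $p=1$. For $p\geq2$, Theorem~\ref{thm:Lp} shows that the support of $\psi$ carries little mass. The range $1<p<2$ follows by splitting a transport plan into short and long moves.

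\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} lists the known results that we use. Sections~\ref{sec:max} and~\ref{sec:Lp}, which are independent of each other, prove Theorems~\ref{thm:max} and~\ref{thm:Lp}. Section~\ref{sec:uniform} combines them, constructs the examples, and derives Corollary~\ref{cor:other}.

\section{Monge--Amp\`ere measures and mixed discriminants}\label{sec:prelim}

The basic facts on Monge--Amp\`ere measures can be found in \cite[Chapter 3]{Le_book}. If convex functions $u_k$ converge locally uniformly to $u$, then $\mu_{u_k}\to\mu_u$ weakly. If $\phi$ is continuous and convex on a convex body $K$, and $\phi^*(x):=\max_{y\in K}\{x\cdot y-\phi(y)\}$, then
\begin{equation}\label{eq:push}
\int F\,d\mu_{\phi^*}=\int_KF(D\phi(y))\,dy\qquad\text{for every Borel function }F\geq0.
\end{equation}
Indeed, $y\in\p\phi^*(x)$ exactly when $x\in\p\phi(y)$, and $\phi$ is differentiable almost everywhere.

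The next result is the real form of an inequality of Dinew \cite{Dinew}.

\begin{thm}[Mixed Monge--Amp\`ere inequality {\cite[Theorem 1.9]{Le_Var}}]\label{thm:mixed}
Let $u_1,u_2$ be convex on a bounded convex domain in $\R^d$, $d\geq1$. Let $\mu$ be a Borel measure on it, and let $t_1,t_2\geq0$. If $\mu_{u_i}\geq t_i^d\mu$ for $i=1,2$, then $\mu_{u_1+u_2}\geq(t_1+t_2)^d\mu$.
\end{thm}

In particular, $\mu_{u_1+u_2}\geq\mu_{u_1}$.

For smooth functions $f_1,\ldots,f_n$, let $M[f_1,\ldots,f_n]$ be the mixed discriminant of their Hessians. It is symmetric and multilinear, it is nonnegative when all the $f_i$ are convex, and $M[f,\ldots,f]=\det D^2f$. When $f_2,\ldots,f_n$ are convex,
\[
M[\zeta,f_2,\ldots,f_n]=\sum_{i,j}T^{ij}D_{ij}\zeta,
\]
where the matrix $(T^{ij})$ is nonnegative and divergence-free; see \cite[Section 2.1]{Le_Var}. Hence, if $\zeta$ is smooth and $\zeta^+$ has compact support, then
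\begin{equation}\label{eq:ibp}
\int\zeta^+M[\zeta,f_2,\ldots,f_n]\,dx=-\int_{\{\zeta>0\}}\sum_{i,j}T^{ij}D_i\zeta\,D_j\zeta\,dx\leq0.
\end{equation}

We also need two classical theorems.

\begin{thm}[Pr\'ekopa--Leindler inequality {\cite{Gardner}}]\label{thm:PL}
If $F_0,F_\pm\geq0$ are integrable on $\R^n$ and $F_0(\frac{y_-+y_+}{2})^2\geq F_-(y_-)F_+(y_+)$ for all $y_\pm$, then $(\int F_0)^2\geq\int F_-\int F_+$.
\end{thm}

\begin{thm}[Interpolation {\cite[Section 1.3]{Grafakos}}]\label{thm:interp}
If a linear operator, possibly with values in $\R^n$, is of weak type $(1,1)$ and strong type $(2,2)$ with constants at most $A$, then its norm on $L^q$ is at most $CA/(q-1)$ for $1<q\leq2$. Here $C$ is an absolute constant.
\end{thm}

This follows from the Marcinkiewicz theorem for $q\leq3/2$, and then from the Riesz--Thorin theorem for $q>3/2$.

\section{The maximum principle}\label{sec:max}

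This section is devoted to Theorem~\ref{thm:max}. We work with smooth functions until the last step.

\subsection{A comparison inequality}
The following lemma improves the comparison principle by a term that detects the curvature of $u$ along lines.

\begin{lem}\label{lem:key}
Let $u,v\in C^\infty(\overline\Omega)$ be convex, let $t\in\R$, and let $c:\R^{n-1}\to\R$ be convex. Assume that
\[
\zeta(x):=v(x)-u(x)+tx_1+c(x')
\]
is negative on $\p\Omega$, and put $J(x'):=\int_{\{x_1:\,x\in\Omega\}}\zeta^+D_{11}u\,dx_1$. Then
\[
\int_\Omega\zeta^+\,d(\mu_u-\mu_v)\geq\frac1n\int_{\R^{n-1}}J\,d\mu_c.
\]
\end{lem}

\begin{proof}
Mollifying $c$ changes $\zeta^+$ and $J$ by uniformly small amounts and keeps their supports in fixed compact sets. By the weak continuity of $\mu_c$, we may assume that $c$ is smooth.

Let $\tilde v:=v+tx_1+c$, so that $\zeta=\tilde v-u$. By \eqref{eq:ibp}, if all entries are convex, replacing one entry $u$ by $\tilde v$ does not increase $\int\zeta^+M[\,\cdots]\,dx$. Using this $n-1$ times and expanding, we get
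\begin{align*}
\int\zeta^+\det D^2u
&\geq\int\zeta^+M[u,\tilde v,\ldots,\tilde v]\\
&\geq\int\zeta^+M[u,v,\ldots,v]+\int\zeta^+M[u,c,\ldots,c].
\end{align*}
One more application gives
\[
\int\zeta^+M[u,v,\ldots,v]\geq\int\zeta^+M[\tilde v,v,\ldots,v]\geq\int\zeta^+\det D^2v.
\]
Finally, $M[u,c,\ldots,c]=\frac1nD_{11}u\,\det D^2_{x'}c$, because $c$ does not depend on $x_1$.
\end{proof}

\subsection{Construction of the test function}

\begin{prop}\label{prop:smooth}
Under the hypotheses of Theorem~\ref{thm:max}, assume also that $u,v\in C^\infty(\overline\Omega)$. Then \eqref{eq:max} holds with a $1$-Lipschitz function $\psi\geq0$ that vanishes outside $\{v-u\geq3h/8\}$.
\end{prop}

\begin{proof}
The statement is invariant under translations, dilations, and multiplication of $u$ and $v$ by a common positive constant. We may thus assume that $0\in\Omega$, $\diam(\Omega)=1$, and $h=1$. Put
\[
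w:=v-u,\qquad\kappa:=\frac1{8n},\qquad Q:=[-\kappa,\kappa]^n,\qquad L_j:=2^{j-3}\quad(j\geq0).
\]
Then $|\xi\cdot x|\leq1/8$ for $\xi\in Q$ and $x\in\overline\Omega$, and $\kappa\leq L_j/2$ for all $j$.

\medskip
{\bf Step 1: The steep sets.} For $j\geq0$ and $1\leq i\leq n$, let
\[
S_j^i:=\{x\in\overline\Omega:|D_iw(x)|\geq L_j\},\qquad S_j:=\bigcup_{i=1}^nS_j^i.
\]
These sets are compact, they decrease in $j$, and $S_k=\emptyset$ for some $k$. With the convention $\max\emptyset=-\infty$, define convex functions on $Q$ by
\begin{align*}
g_j(\xi)&:=\max\Big\{\tfrac12,\ \max_{x\in S_j}\big(w(x)+\xi\cdot x\big)\Big\},\\
g_j^i(\xi)&:=\max\Big\{g_{j+1}(\xi),\ \max_{x\in S_j^i}\big(w(x)+\xi\cdot x\big)\Big\}.
\end{align*}
Then $g_j=\max_ig_j^i$ and $g_k\equiv1/2$.

Start at a maximum point of $w$ and move in the direction $e_1$ until $w$ first equals $7/8$. The segment has length at most $1$, so it contains a point of $S_0^1$ at which $w\geq7/8$. Hence $g_0\geq3/4$ on $Q$, and
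\begin{equation}\label{eq:telescope}
\sum_{j=0}^{k-1}\sum_{i=1}^n\int_Q(g_j^i-g_{j+1})\,d\xi\geq\int_Q(g_0-g_k)\,d\xi\geq\frac{|Q|}{4}.
\end{equation}

\medskip
{\bf Step 2: One function for each slope and direction.} Fix $j$, $i$, and $t\in[-\kappa,\kappa]$. To simplify the notation, take $i=1$. For $\xi'\in Q':=[-\kappa,\kappa]^{n-1}$, let
\[
A(\xi'):=g_{j+1}(t,\xi'),\qquad B(\xi'):=g_j^1(t,\xi')\geq A(\xi').
\]
For $x'\in\R^{n-1}$, let
\[
a(x'):=\max_{\xi'\in Q'}\{\xi'\cdot x'-A(\xi')\},\qquad b(x'):=\max_{\xi'\in Q'}\{\xi'\cdot x'-B(\xi')\}\leq a(x'),
\]
and define
\[
c:=\frac{a+b}{2},\qquad\zeta(x)=\zeta_{j,i,t}(x):=w(x)+tx_1+c(x').
\]
This function is continuous in $(t,x)$. Since $c\leq a$, we have $\zeta(x)\leq\max_{\xi'\in Q'}\{w(x)+(t,\xi')\cdot x-g_{j+1}(t,\xi')\}$. By the definition of $g_{j+1}$,
\begin{equation}\label{eq:support}
\zeta\leq0\quad\text{on }S_{j+1},\qquad\zeta\leq w-\tfrac38\quad\text{on }\overline\Omega.
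\end{equation}
In particular, $\zeta<0$ on $\p\Omega$, and Lemma~\ref{lem:key} applies.

\medskip
{\bf Step 3: The lower bound.} We claim that, at every interior point $\xi'$ of $Q'$ where $B$ is differentiable,
\begin{equation}\label{eq:line}
J(DB(\xi'))\geq\frac{L_j}{4}\big(B(\xi')-A(\xi')\big).
\end{equation}
Since $J\geq0$, we may assume that $B(\xi')>A(\xi')$. Then
\[
B(\xi')=w(x)+tx_1+\xi'\cdot x'\qquad\text{for some }x\in S_j^1.
\]
As a function of $\xi'$, the right-hand side is affine and lies below $B$. Therefore $x'=DB(\xi')$ and $b(x')=\xi'\cdot x'-B(\xi')$. Since $a(x')\geq\xi'\cdot x'-A(\xi')$, it follows that
\[
\zeta(x)=\frac{a(x')-b(x')}{2}\geq\frac{B(\xi')-A(\xi')}{2}>0.
\]
Moreover, $|D_1\zeta(x)|\geq L_j-\kappa\geq L_j/2$.

Move from $x$ parallel to $e_1$, in the direction in which $\zeta$ increases, until $D_1\zeta$ first vanishes. This happens inside $\Omega$, because $\zeta<0$ on $\p\Omega$. On the resulting segment $I$ we have $\zeta\geq\zeta(x)$, and
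\[
\int_ID_{11}u\,dx_1\geq\int_I(D_{11}u-D_{11}v)\,dx_1=-\int_ID_{11}\zeta\,dx_1\geq\frac{L_j}{2}.
\]
This proves \eqref{eq:line}.

In $\R^{n-1}$ we have $\mu_c\geq\mu_{b/2}=2^{1-n}\mu_b$. Combining Lemma~\ref{lem:key}, formula \eqref{eq:push} for $b=B^*$, and \eqref{eq:line}, we obtain
\begin{equation}\label{eq:one}
\int_\Omega\zeta^+\,d(\mu_u-\mu_v)\geq\frac{2^{1-n}}{n}\int_{Q'}J(DB(\xi'))\,d\xi'\geq\frac{L_j}{n2^{n+1}}\int_{Q'}(B-A)\,d\xi'.
\end{equation}

\medskip
{\bf Step 4: Summation.} Extend each $\zeta^+_{j,i,t}$ by zero outside $\Omega$, and set
\[
\Psi:=\sum_{i=1}^n\int_{-\kappa}^{\kappa}\Psi_{i,t}\,dt,\qquad\Psi_{i,t}:=\sum_{j=0}^{k-1}\frac{\zeta^+_{j,i,t}}{L_j}.
\]
By \eqref{eq:support}, $\Psi$ vanishes outside $\{w\geq3/8\}$. By \eqref{eq:one} and \eqref{eq:telescope},
\begin{equation}\label{eq:total}
\int_\Omega\Psi\,d(\mu_u-\mu_v)\geq\frac{|Q|}{n2^{n+3}}.
\end{equation}

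It remains to bound the gradient. Let $G(x):=\max_i|D_iw(x)|$. Almost everywhere, $|D\zeta_{j,i,t}|\leq\sqrt n\,(G+\kappa)$. If $\zeta_{j,i,t}(x)>0$, then $x\notin S_{j+1}$ by \eqref{eq:support}, and so $L_j>G(x)/2$. Consequently,
\[
|D\Psi_{i,t}|\leq\sqrt n\sum_{j:\,L_j>G/2}\frac{G}{L_j}+\sqrt n\sum_{j\geq0}\frac{\kappa}{L_j}\leq5\sqrt n\qquad\text{a.e.\ in }\Omega.
\]
Thus $\Psi$ is Lipschitz with constant at most $2\kappa n\cdot5\sqrt n\leq2\sqrt n$. In view of \eqref{eq:total}, the function $\psi:=\Psi/(2\sqrt n)$ has the required properties.
\end{proof}

We now remove the smoothness assumption.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $w:=v-u$, and choose a convex domain $\Omega'\Subset\Omega$ that contains $\{w\geq h/8\}$. By mollification, there are convex $u_k,v_k\in C^\infty(\overline{\Omega'})$ converging uniformly to $u,v$. For large $k$, the function $v_k-h/4-u_k$ is negative on $\p\Omega'$ and has maximum at least $h/2$.

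Apply Proposition~\ref{prop:smooth} to $u_k$ and $v_k-h/4$ in $\Omega'$. We obtain $1$-Lipschitz functions $\psi_k\geq0$ with
\[
(h/2)^n\leq C(n)\diam(\Omega)^{n-1}\int\psi_k\,d(\mu_{u_k}-\mu_{v_k}).
\]
They vanish outside $\{v_k-u_k\geq7h/16\}$, and hence outside $\{w\geq h/4\}$ for large $k$. A subsequence converges uniformly to a function $\psi$, and the weak convergence of the Monge--Amp\`ere measures gives \eqref{eq:max}.

To obtain \eqref{eq:KR}, apply \eqref{eq:max} to $u$ and $v-\|u-v\|_{L^\infty(\p\Omega)}$, and then exchange $u$ and $v$.
\end{proof}

\section{Linear stability in \texorpdfstring{$L^p$}{Lp}}\label{sec:Lp}

Here we establish Theorem~\ref{thm:Lp}. After a translation and a dilation, we may assume that $0\in Y$ and $\diam(Y)=1$. Then $|y|\leq1$ on $Y$.

\subsection{The linearized problem}
Fix $\e>0$, points $x_1,\ldots,x_N\in\R^n$, and $a\in\R^N$. In this section, subscripts label the points and not the coordinates. Define
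\begin{equation}\label{eq:soft}
\phi(y):=\e\log\sum_{i=1}^Ne^{(x_i\cdot y-a_i)/\e},\qquad\sigma_i(y):=e^{(x_i\cdot y-a_i-\phi(y))/\e},\qquad m_i:=\int\sigma_i\,d\rho.
\end{equation}
Then $\sum_i\sigma_i=1$, and $\sigma_i$ is positive and jointly log-concave in $(y,a)$. We regard $m$ as a probability measure on $\{1,\ldots,N\}$ and write $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ for its norms and inner product.

For $G\in\R^N$, let $\sigma_i^\eta$ be the function obtained by replacing $a$ with $a-\eta G$. A prime denotes differentiation at $\eta=0$. Thus
\begin{equation}\label{eq:prime}
\sigma_i'=\frac1\e\sum_j\sigma_i\sigma_j(G_i-G_j).
\end{equation}
Set
\[
(\cL G)_i:=\frac1{m_i}\int\sigma_i'\,d\rho\in\R,\qquad(\cD G)_i:=\frac1{m_i}\int y\,\sigma_i'\,d\rho\in\R^n.
\]
The operator $\cL$ is symmetric and nonnegative, and its kernel consists of the constants. Its range is therefore the space of functions with mean zero. The operator $\cD$ also annihilates constants.

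\begin{lem}[The $L^2$ estimate]\label{lem:L2}
For every $G\in\R^N$, we have $\|\cD G\|_2\leq17\|\cL G\|_2$.
\end{lem}

\begin{proof}
Let $\chi(y):=(y,|y|^2)\in\R^{n+1}$ and $k(y):=133-5|y|^2$. On $Y$, we have $k\geq128$ and $|\chi|\leq\sqrt2$, and $\chi$ is $\sqrt5$-Lipschitz. For $\omega\in\R^{n+1}$, put
\[
k_\eta(y):=k(y)+2\eta\,\omega\cdot\chi(y)-\eta^2|\omega|^2.
\]
This is positive on $Y$ for small $\eta$. For $y_\pm\in Y$,
\[
k\Big(\frac{y_-+y_+}{2}\Big)\geq\frac{k(y_-)+k(y_+)}{2}+\frac14|\chi(y_+)-\chi(y_-)|^2\geq\frac{k_{-\eta}(y_-)+k_\eta(y_+)}{2}.
\]
Combine this with the arithmetic-geometric mean inequality, the joint log-concavity of $\sigma_i$, and the convexity of $Y$. By Theorem~\ref{thm:PL}, the function $F_i(\eta):=\int\sigma_i^\eta k_\eta\,d\rho$ satisfies $F_i(0)^2\geq F_i(\eta)F_i(-\eta)$ for small $\eta$. Hence
\begin{equation}\label{eq:logconc}
F_i''\leq(F_i')^2/F_i(0).
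\end{equation}

Let $m_i':=\int\sigma_i'\,d\rho$ and $X_i:=\int\chi\,\sigma_i'\,d\rho$, and choose $\omega:=X_i/m_i$. Then
\[
F_i(0)\geq128m_i,\qquad|F_i'|\leq133|m_i'|+8|X_i|,\qquad F_i''=\int k\,\sigma_i''\,d\rho+\frac{2|X_i|^2}{m_i}.
\]
Insert these in \eqref{eq:logconc} and sum over $i$. Since $\sum_i\sigma_i''=0$, we get
\[
2\sum_i\frac{|X_i|^2}{m_i}\leq\sum_i\frac{2\cdot133^2(m_i')^2+128|X_i|^2}{128\,m_i}.
\]
Thus $\sum_i|X_i|^2/m_i\leq(133/8)^2\|\cL G\|_2^2$. The lemma follows, because $m_i|(\cD G)_i|\leq|X_i|$.
\end{proof}

For $g\in\R^N$ with mean $\bar g$, define $Tg:=\cD G$, where $G$ is any solution of $\cL G=g-\bar g$. By Lemma~\ref{lem:L2}, $\|Tg\|_2\leq17\|g\|_2$.

\begin{lem}[The $L^q$ estimate]\label{lem:Lq}
For $1<q\leq2$, we have $\|Tg\|_q\leq\frac{C}{q-1}\|g\|_q$, with an absolute constant $C$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:interp} and linearity, it suffices to show that
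\begin{equation}\label{eq:weak}
m\big(\{|Tg|>2\lambda\}\big)\leq290\,\|g\|_1/\lambda\qquad\text{for }g\geq0\text{ and }\lambda>0.
\end{equation}
This is clear if $\lambda\leq\|g\|_1$, so assume that $\lambda>\|g\|_1=\bar g$. Then
\[
G\longmapsto\tfrac12\langle G,\cL G\rangle-\langle g-\lambda,G\rangle
\]
is coercive on $\{G\geq0\}$. Let $G$ be a minimizer on this set, and put $\tilde g:=g-\cL G$. The optimality conditions say that $\tilde g\leq\lambda$, with equality on $\{G>0\}$.

If $G_i=0$, then $\sigma_i'\leq0$ by \eqref{eq:prime}. Hence $\tilde g_i\geq g_i\geq0$ and
\begin{equation}\label{eq:outside}
|(\cD G)_i|\leq-(\cL G)_i=\tilde g_i-g_i\leq\lambda.
\end{equation}
It follows that $0\leq\tilde g\leq\lambda$ everywhere. As $\cL G$ has mean zero, $\|\tilde g\|_1=\|g\|_1$. Therefore
\[
m(\{G>0\})\leq\|g\|_1/\lambda,\qquad\|T\tilde g\|_2^2\leq17^2\lambda\|g\|_1.
\]
Since $Tg=T\tilde g+\cD G$, estimate \eqref{eq:outside} shows that $\{|Tg|>2\lambda\}\subset\{G>0\}\cup\{|T\tilde g|>\lambda\}$. Chebyshev's inequality now gives \eqref{eq:weak}.
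\end{proof}

\subsection{Integration along a path of targets}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
{\bf Step 1: The regularized problem.} Let $\sum_im_i\delta_{(x_i^0,x_i^1)}$ be a finitely supported probability measure on $\overline{B_R}\times\overline{B_R}$, with all $m_i>0$. Put $b_i:=x_i^1-x_i^0$ and $x_i(s):=x_i^0+sb_i$ for $0\leq s\leq1$.

For each $s$, consider $a\mapsto\int\phi\,d\rho+\sum_im_ia_i$, with $\phi$ given by \eqref{eq:soft} for the points $x_i(s)$. This function is unchanged when a constant is added to $a$. On the hyperplane $\sum_im_ia_i=0$, it is coercive and has positive definite Hessian. Its minimizer $a(s)$ there is smooth in $s$, by the implicit function theorem, and satisfies $\int\sigma_i\,d\rho=m_i$ for all $i$. Let $\phi^s$ be the corresponding function $\phi$.

Denote $d/ds$ by a dot, and let $\ell_i(y):=b_i\cdot y-\dot a_i$. Then
\[
\dot\phi^s=\sum_i\sigma_i\ell_i,\qquad\dot\sigma_i=\frac1\e\sum_j\sigma_i\sigma_j(\ell_i-\ell_j).
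\]
Comparison with \eqref{eq:prime} shows that $\sum_iG_i\dot\sigma_i=\sum_i\ell_i\sigma_i'$ for every $G\in\R^N$. The masses $m_i$ do not depend on $s$, so integration gives $\langle\dot a,\cL G\rangle=\langle b,\cD G\rangle$. Since $\dot a$ has mean zero,
\[
\langle\dot a,g\rangle=\langle b,Tg\rangle\qquad\text{for all }g\in\R^N.
\]
Lemma~\ref{lem:Lq} with $q=p/(p-1)$ yields $\|\dot a\|_p\leq Cp\|b\|_p$. By Jensen's inequality,
\[
\int|\dot\phi^s|^p\,d\rho\leq\sum_im_i(|b_i|+|\dot a_i|)^p.
\]
Integrating in $s$, we conclude that
\begin{equation}\label{eq:discrete}
\|\phi^1-\phi^0\|_{L^p(\rho)}\leq Cp\,\|b\|_p.
\end{equation}

\medskip
{\bf Step 2: Passage to the limit.} Let $\gamma$ be an optimal coupling for $W_p(\nu_0,\nu_1)$. Apply Step 1 to finitely supported measures on $\overline{B_R}\times\overline{B_R}$ that converge weakly to $\gamma$, and choose $\e$ so that $\e\log N\to0$. Then $\|b\|_p\to W_p(\nu_0,\nu_1)$.

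Fix $s\in\{0,1\}$. The functions $\phi^s$ are convex and $R$-Lipschitz. After subtracting constants and passing to a subsequence, they converge uniformly on $Y$ to a convex function $\varphi$. The measures $\Theta:=\sum_i(\sigma_i\rho)\otimes\delta_{x_i(s)}$ converge, along a further subsequence, to a coupling of $\rho$ and $\nu_s$. Since $(\phi^s)^*(x_i(s))\leq a_i(s)$, we have
\[
0\leq\int\big[\phi^s(y)+(\phi^s)^*(x)-x\cdot y\big]\,d\Theta\leq-\e\int\sum_i\sigma_i\log\sigma_i\,d\rho\leq\e\log N.
\]
The limiting coupling is thus concentrated on $\{x\in\p\varphi(y)\}$. This means that $\varphi$ satisfies \eqref{eq:brenier} for $\nu_s$, so it equals $\phi_s$ up to a constant. The theorem follows from \eqref{eq:discrete}.
\end{proof}

\section{Uniform stability of Brenier potentials}\label{sec:uniform}

We now prove Theorem~\ref{thm:uniform} and Corollary~\ref{cor:other}.

\subsection{The upper bound}
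By John's theorem, $Y=y_0+AY'$ for an invertible matrix $A$ and a convex body $Y'$ with $B_1\subset Y'\subset\overline{B_n}$. Necessarily $\|A\|\leq\diam(Y)$. The functions $\phi_k(y_0+A\,\cdot)/(R\|A\|)$ on $Y'$ are the Brenier potentials of the images of $\nu_k$ under $x\mapsto A^Tx/(R\|A\|)$. These images lie in $\overline{B_1}$, and their $W_p$ distance is at most $W_p(\nu_0,\nu_1)/R$. It is therefore enough to prove Theorem~\ref{thm:uniform}(i) when
\begin{equation}\label{eq:normal}
B_1\subset Y\subset\overline{B_n},\qquad R=1.
\end{equation}

Put
\[
f:=\phi_0-\phi_1,\qquad u:=\phi_0^*,\qquad v:=\phi_1^*,\qquad w:=v-u.
\]
By \eqref{eq:push}, $\mu_u=|Y|\nu_0$ and $\mu_v=|Y|\nu_1$. The function $w$ is $2n$-Lipschitz on $\R^n$. From the definition of the Legendre transform,
\begin{equation}\label{eq:fw}
w\leq\max_Yf\quad\text{in }\R^n,\qquad w(D\phi_1(y))\leq f(y)\leq w(D\phi_0(y))\quad\text{for a.e.\ }y\in Y.
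\end{equation}

\begin{lem}\label{lem:second}
Assume \eqref{eq:normal}, and suppose that $\rho(\{f>0\})\leq1/2$ and $h:=\max_Yf>0$. Then there is a $1$-Lipschitz function $\psi\geq0$, vanishing outside $\{w\geq h/8\}$, such that
\[
h^n\leq C(n)\int\psi\,d(\nu_0-\nu_1).
\]
\end{lem}

\begin{proof}
Adding the same constant to both potentials, we may assume that $\phi_1(0)=0$. Since $f$ is $2$-Lipschitz and is nonpositive somewhere, $h\leq4n$. By \eqref{eq:fw} and continuity, $w(x_0)=h$ for some $x_0\in\overline{B_1}$. Also by \eqref{eq:fw}, the set $E:=\{w>0\}$ has $\nu_1(E)\leq1/2$.

Let $\varphi$ be the Brenier potential of the probability measure
\[
2\nu_1|_E+(1-2\nu_1(E))\delta_0,
\]
normalized by $\varphi(0)=0$, and let $z:=\varphi^*$. Then $\mu_z\geq2\mu_v|_E$. If $H$ is the support function of $Y$, then
\begin{equation}\label{eq:cone}
|x|\leq H(x)\leq n|x|,\qquad|v-H|\leq n,\qquad|z-H|\leq n.
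\end{equation}
Set
\[
\theta:=2^{-1/n},\qquad\tau:=\frac{h}{10n}<1,\qquad\hat v:=(1-\tau)v+\theta\tau z-2n\tau.
\]
Theorem~\ref{thm:mixed}, with $t_1=1-\tau$ and $t_2=\tau$, shows that
\begin{equation}\label{eq:restore}
\mu_{\hat v}\geq\mu_v|_E.
\end{equation}
By \eqref{eq:cone},
\[
\hat v-u\leq w-\tau(1-\theta)|x|\quad\text{in }\R^n,\qquad(\hat v-u)(x_0)\geq h-5n\tau=h/2.
\]
In particular, $\hat v\leq u$ on $\p B_r$ for $r:=10n/(1-\theta)$.

Apply Theorem~\ref{thm:max} to $u$ and $\hat v$ in $B_r$. The resulting function $\psi$ vanishes outside $\{\hat v-u\geq h/8\}$, which is contained in $\{w\geq h/8\}\subset E$. Using \eqref{eq:restore}, we find that
\[
(h/2)^n\leq C(n)\int\psi\,d(\mu_u-\mu_{\hat v})\leq C(n)|Y|\int\psi\,d(\nu_0-\nu_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(i)]
Assume \eqref{eq:normal}, and write $W_p:=W_p(\nu_0,\nu_1)$. We may suppose that $W_p>0$, so $f$ is not constant. Choose the additive constants so that $0$ is a median of $f$ with respect to $\rho$. After exchanging the two measures if necessary, $h:=\max_Yf\geq\frac12\osc_Yf$.

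Let $\psi$ be given by Lemma~\ref{lem:second}, and let $\gamma$ be an optimal coupling for $W_p$. Since $\psi\geq0$,
\begin{equation}\label{eq:couple}
h^n\leq C(n)\int\big(\psi(x)-\psi(\tilde x)\big)\,d\gamma(x,\tilde x)\leq C(n)\int_{\{w(x)\geq h/8\}}|x-\tilde x|\,d\gamma(x,\tilde x).
\end{equation}

\medskip
{\bf Case 1: $p=1$.} In this case, \eqref{eq:couple} gives $h^n\leq C(n)W_1$.

\medskip
{\bf Case 2: $p\geq2$.} Because $0$ is a median of $f$, we have $|c|\leq2\|f-c\|_{L^p(\rho)}$ for every constant $c$. Theorem~\ref{thm:Lp} therefore gives $\|f\|_{L^p(\rho)}\leq C(n)\,p\,W_p$.

If $w(x)\geq h/8$, then either $w(\tilde x)\geq h/16$ or $|x-\tilde x|\geq h/(32n)$. By \eqref{eq:fw} and Chebyshev's inequality,
\[
\nu_0(\{w\geq h/8\})\leq\rho(\{f\geq h/16\})+\Big(\frac{32nW_p}{h}\Big)^p\leq\Big(\frac{C(n)\,p\,W_p}{h}\Big)^p.
\]
H\"older's inequality in \eqref{eq:couple} now yields
\[
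h^n\leq C(n)\,W_p\Big(\frac{C(n)\,p\,W_p}{h}\Big)^{p-1}.
\]
Hence $h\leq C(n)\,p\,W_p^{p/(n+p-1)}$.

\medskip
{\bf Case 3: $1<p<2$.} Let $\lambda:=W_p^{p/(n+p-1)}$. Let $\nu'$ be the image of $\gamma$ under the map that sends $(x,\tilde x)$ to $\tilde x$ if $|x-\tilde x|\leq\lambda$, and to $x$ otherwise. Then $\nu'$ is supported in $\overline{B_1}$, and
\[
W_2(\nu_0,\nu')^2\leq\lambda^{2-p}W_p^p=\lambda^{n+1},\qquad W_1(\nu',\nu_1)\leq\lambda^{1-p}W_p^p=\lambda^n.
\]
If $\phi'$ is the Brenier potential of $\nu'$, then the first two cases give
\[
\osc_Y(\phi_0-\phi_1)\leq\osc_Y(\phi_0-\phi')+\osc_Y(\phi'-\phi_1)\leq C(n)\lambda.\qedhere
\]
\end{proof}

\subsection{Optimality of the exponents}
The examples differ only in a thin tube around a segment.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(ii)]
After a translation and a dilation of $Y$, and multiplication of the potentials by a constant, we may assume that $B_2\subset Y$ and $R=1$. Fix a nonzero odd function $\beta\in C_c^\infty(-1,1)$ with $|\beta|\leq1/2$ and $|\beta''|\leq1$. The functions
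\[
r_0(t):=1+t^2+\beta(t),\qquad r_1(t):=r_0(-t)=1+t^2-\beta(t)
\]
are convex, and they take values in $[1/2,3]$ on $[-1,1]$. For small $\delta>0$, let
\[
\phi_k(y):=\max\{|y'|,\ \delta r_k(y_1)\},\qquad\nu_k:=(D\phi_k)_\#\rho\qquad(k=0,1).
\]
These functions are convex and $1$-Lipschitz on $Y$. Thus $\nu_k$ is supported in $\overline{B_1}$ and has Brenier potential $\phi_k$.

The two potentials agree outside the tube $Z:=\{|y_1|\leq1,\ |y'|\leq3\delta\}\subset Y$, and
\begin{equation}\label{eq:ridge}
\phi_0(y)-\phi_1(y)=2\delta\beta(y_1)\qquad\text{if }|y_1|\leq1\text{ and }|y'|\leq\delta/2.
\end{equation}
Hence $\osc_Y(\phi_0-\phi_1)\geq c\delta$, and $\nu_0\neq\nu_1$.

Let $\Sigma(y):=(-y_1,y')$ for $y\in Z$, and $\Sigma(y):=y$ otherwise. This map preserves $\rho$, so $(D\phi_0,D\phi_1\circ\Sigma)_\#\rho$ is a coupling of $\nu_0$ and $\nu_1$. Almost everywhere outside $Z$, the two gradients coincide. In $Z$, they differ only in the sign of the first component, which has size at most $C\delta$. Therefore
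\begin{equation}\label{eq:ridgeW}
W_p(\nu_0,\nu_1)^p\leq(C\delta)^p\rho(Z)\leq C(n,p,Y)\,\delta^{n+p-1}.
\end{equation}
Letting $\delta\to0$ proves the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
For part (i), let $c$ minimize $\|f-c\|_{L^p(\rho)}$, where $f=\phi_0-\phi_1$. Then $\|f-c\|_{L^\infty(Y)}\leq\osc_Yf$, and so
\[
\|f-c\|_{L^q(\rho)}\leq\|f-c\|_{L^p(\rho)}^{p/q}\,(\osc_Yf)^{1-p/q}.
\]
The estimate follows from Theorems~\ref{thm:Lp} and~\ref{thm:uniform}(i). In the example above, \eqref{eq:ridge} and the oddness of $\beta$ show that $\inf_c\|f-c\|_{L^q(\rho)}$ is at least a positive multiple of $\delta^{(n+q-1)/q}$. Together with \eqref{eq:ridgeW}, this proves that the exponent is optimal.

For part (ii), apply Theorem~\ref{thm:uniform}(i) with $p:=1+\log(2R/W)\geq1$. Since $W_p\leq W$ and $R/W\leq e^{p-1}$, we have
\[
R^{\frac{n-1}{n+p-1}}\,W_p^{\frac{p}{n+p-1}}\leq W\Big(\frac RW\Big)^{\frac{n-1}{n+p-1}}\leq e^{n-1}W.\qedhere
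\]
\end{proof}

\end{document}
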